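# A one-page proof of the Avestimehr–Diggavi–Tse theorem for deterministic relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avestimehr, Diggavi and Tse proved that a deterministic relay network can multicast at every rate below its cut-set bound restricted to product input distributions. We give a short, self-contained proof for arbitrary networks, including those with cycles. At each time, every node sends one symbol, which is a random function of everything it has seen. The set of nodes that cannot distinguish two given messages can then only shrink, so it has polynomially many possible trajectories. A union bound over these trajectories proves the theorem. The proof uses no sub-blocks, typical sequences, layering, time expansion or submodularity, and it gives an explicit bound at every code length.

## 1. The theorem

A *deterministic relay network* has a finite node set $V$, a source $S\in V$, and a nonempty set of destinations $\mathcal D\subseteq V\setminus\{S\}$. At each time step, every node $j$ sends a symbol $x_j$ from a finite alphabet and receives
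$$y_j=g_j(x),\qquad x=(x_i)_{i\in V}.$$
The functions $g_j$ are arbitrary, so broadcast, interference, cycles and self-interference are all allowed. For $A\subseteq V$, write $x_A=(x_j)_{j\in A}$ and $g_A=(g_j)_{j\in A}$. Logarithms are natural.

The *history* of a node is the list of symbols it has received so far. The history of the source also contains the message $w\in\{1,\dots,M\}$. In a *code* of length $n$, node $j$ sends $f_{j,t}(h)$ at time $t\in\{1,\dots,n\}$, where $h$ is its history after $t-1$ steps. Each destination then estimates $w$ from its final history. A rate $R\ge0$ is *achievable* if there are codes with $M\ge e^{nR}$ for which the probability that some destination errs, with $w$ uniform, tends to $0$ as $n\to\infty$.

We name a cut by its receiving side. Thus a *cut* is a set $A\subseteq V\setminus\{S\}$ that contains at least one destination. It is the set called $\Omega^c$ in [1]. For a product distribution $p=\prod_j p_j$, let $X\sim p$ and $Y_j=g_j(X)$, and put
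$$C(p)=\min_{A\text{ a cut}}H(Y_A\mid X_A).$$

**Theorem 1** (Avestimehr, Diggavi and Tse [1]). *Every rate $R<\max_p C(p)$ is achievable, where the maximum is over product distributions.*

This is the multicast theorem of [1, Section II-A]. The unicast theorem there is the case $|\mathcal D|=1$.

## 2. Previous proofs and what is new

### Previous proofs

The original proof [1] has two stages. It first treats layered networks, using random maps between typical sequences. It then unfolds a general network in time and compares the cuts of the unfolded network with those of the original, using a many-set submodularity inequality for entropy. The journal version [2] keeps the two-stage structure.

The simplest earlier proof that I know is the *noisy network coding* proof of Lim, Kim, El Gamal and Chung [3], which is also the textbook treatment [4, Chapter 18]. It handles all topologies in one stage. The message is repeated over $b$ long blocks, the relays compress each received block, and the destination runs a joint typicality test on all blocks together. The analysis uses the covering, conditional typicality and joint typicality lemmas. It sums over sequences of compression indices, eliminates the compression rates, and sends first the block length and then $b$ to infinity. For a deterministic network the compression step can be trimmed, but the blocks, the typicality estimates and the iterated limit remain.

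Short-message noisy network coding (see [5]) and distributed decode–forward [6] give other routes, again through blocks and typicality. The one-shot framework of Liu and Li [7] avoids typicality, but is formulated for acyclic networks in which each node transmits once. The works [3]–[7] also cover noisy channels, which are not treated here.

### What is new

The contribution is a proof of Theorem 1, at full strength, that works one symbol at a time. It has one random code, one error event and one limit, and it invokes no earlier coding theorem or information-theoretic lemma. Its tools are the union bound, the inequality $\min(1,u)\le u^\rho$, and one derivative.

The proof also yields the finite-length bound (4) below and codes with zero error. To my knowledge, this proof and the bound (4) are new.

### Borrowed ideas

- Classifying a wrong message by the set of nodes that can distinguish it from the true one is due to Ahlswede, Cai, Li and Yeung [8], and is central to [1].
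- The fact that node memory makes cuts monotone in time is familiar from time-expanded networks with memory links. I recall it from the unfolding step of [2].
- Haeupler [9] analyses random linear gossip by a monotone set process and a union bound.
- The inequality $\min(1,u)\le u^\rho$ is used as in Gallager's proof of the channel coding theorem [10].

The point here is that these ideas fit together at the level of single symbols, for nonlinear networks with interference. Once they do, the block machinery is unnecessary.

## 3. The proof

Fix a product distribution $p$ and a rate $0\le R<C(p)$. Let $k=|V|-1$. For a cut $A$ and an input vector $x$, define
$$q_A(x)=\Pr\{g_A(x_A,X_{A^c})=g_A(x)\},\qquad X\sim p .$$
This is the probability that the nodes in $A$ notice nothing when all other nodes resample their inputs. Since $p$ is a product, $q_A(x)=\Pr\{Y_A=g_A(x)\mid X_A=x_A\}>0$ whenever $p(x)>0$. Hence
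$$\mathbb E[-\ln q_A(X)]=H(Y_A\mid X_A)>R.\tag{1}$$

**The code.** Choose every table entry $f_{j,t}(h)$ independently, with distribution $p_j$. Once the tables are chosen, each message determines a run of the network.

Call a message $w$ *bad* if some $w'\ne w$ gives some destination the same final history as $w$ does. If $w$ is not bad, every destination can identify it from its history.

Fix $w$, and let $\mathbf X=(X(1),\dots,X(n))$ be the input vectors in its run. At each time every node reads one entry of a fresh table. So $\mathbf X$ has distribution $p^n(\mathbf x)=\prod_{t=1}^n p(x(t))$.

**Step 1: there are few ways to be confused.** For $w'\neq w$, let $A_t$ be the set of nodes whose histories after $t$ steps are the same under $w$ and $w'$. Histories that differ once differ forever, so
$$V\setminus\{S\}=A_0\supseteq A_1\supseteq\dots\supseteq A_n .$$
Call this sequence the *trajectory* of $w'$.

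A *chain* is any sequence of cuts $B=(B_0,\dots,B_n)$ with $V\setminus\{S\}=B_0\supseteq\dots\supseteq B_n$. Then $w$ is bad exactly when the trajectory of some $w'\neq w$ is a chain.

A chain is determined by the last index at which each of the $k$ non-source nodes appears. So there are at most $(n+1)^k$ chains. A chain shrinks at most $k$ times, so its set of *steady* times
$$T(B)=\{t\in\{1,\dots,n\}:B_t=B_{t-1}\}$$
has at least $n-k$ elements.

**Step 2: each steady time costs a factor $q$.** For every $w'\ne w$, every chain $B$ and every input sequence $\mathbf x$, we claim that
$$\Pr\{\mathbf X=\mathbf x,\ w'\text{ has trajectory }B\}\ \le\ p^n(\mathbf x)\prod_{t\in T(B)}q_{B_t}(x(t)).\tag{2}$$

To see this, reveal the tables in time order. Condition on any tables for the times before $t$ that give $X(s)=x(s)$ and $A_s=B_s$ for all $1\le s<t$. They fix every node's current history in both runs.

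At time $t$, a node in $B_{t-1}$ reads the same fresh table entry in the two runs. Every other node reads two different, hence independent, entries. So $X(t)\sim p$, and the input vector under $w'$ is obtained from $X(t)$ by resampling the coordinates outside $B_{t-1}$.

The event $\{X(t)=x(t),\ A_t=B_t\}$ therefore has conditional probability at most $p(x(t))$. If $t$ is steady, the event also requires that no node of $B_{t-1}=B_t$ notices the resampling. Its conditional probability is then $p(x(t))\,q_{B_t}(x(t))$. Multiplying over $t$ gives (2).

**Step 3: the union bound.** Let $0<\rho\le1$, so that $\min(1,u)\le u^\rho$ for all $u\ge0$. Sum (2) over $w'$, and also use the trivial bound $\Pr\{\mathbf X=\mathbf x\}=p^n(\mathbf x)$. This gives
$$
\begin{aligned}
\Pr\{\mathbf X=\mathbf x,\ \text{some }w'\neq w\text{ has trajectory }B\}
&\le p^n(\mathbf x)\,\min\Big(1,\ M\prod_{t\in T(B)}q_{B_t}(x(t))\Big)\\
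&\le p^n(\mathbf x)\,M^\rho\prod_{t\in T(B)}q_{B_t}(x(t))^\rho .
\end{aligned}\tag{3}
$$
Put
$$\lambda(\rho)=\max_{A\text{ a cut}}\mathbb E\big[q_A(X)^\rho\big]\in(0,1].$$
The sum of (3) over $\mathbf x$ factors over time. It equals $M^\rho\prod_{t\in T(B)}\mathbb E[q_{B_t}(X)^\rho]$, which is at most $M^\rho\lambda(\rho)^{n-k}$. Summing over chains gives
$$\boxed{\ \Pr\{w\text{ is bad}\}\ \le\ (n+1)^k\,M^\rho\,\lambda(\rho)^{\,n-k}.\ }\tag{4}$$

**Step 4: choosing $\rho$.** For each cut $A$, the function $\rho\mapsto e^{\rho R}\,\mathbb E[q_A(X)^\rho]$ equals $1$ at $\rho=0$. By (1), its derivative there is $R-H(Y_A\mid X_A)<0$. There are finitely many cuts, so we can fix $\rho\in(0,1]$ with $e^{\rho R}\lambda(\rho)<1$.

Take $M=2\lceil e^{nR}\rceil\le 4e^{nR}$. The right side of (4) is then at most
$$4\,\lambda(\rho)^{-k}\,(n+1)^k\,\big(e^{\rho R}\lambda(\rho)\big)^n,$$
which tends to $0$.

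So for all large $n$, the expected fraction of bad messages is at most $1/2$. Fix tables for which at most half of the messages are bad, and discard the bad ones. At least $e^{nR}$ messages remain, and every destination decodes each of them without error. This proves Theorem 1. $\blacksquare$

## 4. Complements

The proof of Theorem 1 is complete, and nothing in this section is needed for it.

### 4.1 Where the earlier difficulties went

In [1], a relay remembers only its last block. It can distinguish two messages at one stage and fail to do so at the next. This produces the "wiggling" cuts that require submodularity. With full memory, they do not occur.

Full memory also removes the need for blocks. A union bound over arbitrary sequences of cuts costs a constant factor per stage, which is negligible only if each stage is a long block. A union bound over chains costs only $(n+1)^k$ in total, so a stage can be a single symbol.

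Finally, the exponent $\rho$ replaces typicality. The plain union bound is the case $\rho=1$. It gives the rate $\min_A\big(-\ln\mathbb E[q_A(X)]\big)$, which can be smaller than $C(p)$. Taking $\rho$ small recovers the Shannon entropy.

### 4.2 An explicit rate at finite length

**Corollary 2.** *Fix a product distribution $p$. Let $v=\max_A\mathbb E[(\ln q_A(X))^2]$, with the maximum over cuts, and let $L=\ln\big(2(n+1)^k\big)$. If $n\ge\max(k,L)$, there is a zero-error code of length $n$ with at least $e^u/4$ messages, where*
$$u=(n-k)\,C(p)-(1+v/2)\sqrt{nL}.$$
*In particular, the gap to $C(p)$ is $O\big(\sqrt{(\ln n)/n}\big)$.*

*Proof.* If $u<0$, one message suffices. So assume $u\geq0$. For $z\ge0$ we have $e^{-z}\le1-z+z^2/2$. Applying this with $z=-\rho\ln q_A(X)$ gives
$$\lambda(\rho)\le 1-\rho C(p)+\rho^2v/2\le \exp\big(-\rho C(p)+\rho^2v/2\big).$$
Take $\rho=\sqrt{L/n}$ and $M=\lfloor e^u\rfloor\ge e^u/2$. The right side of (4) is at most
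$$(n+1)^k\exp\big(-(1+v/2)L+Lv/2\big)=(n+1)^ke^{-L}=1/2 .$$
Discard the bad messages as in Step 4. $\blacksquare$

### 4.3 Linear networks

The paper [1] deduces the capacity of linear finite-field networks and notes that linear relay maps suffice. Both statements follow from the same argument.

Let all symbols be vectors over a finite field $\mathbb F$, and let $y_j=\sum_iG_{ij}x_i$. For a cut $A$, let $G_{A^c,A}$ be the transfer matrix from $x_{A^c}$ to $y_A$, and let $r_A$ be its rank. Put $r=\min_A r_A$.

**Corollary 3** ([1, Section II-B]). *The multicast capacity of a linear network is $r\ln|\mathbb F|$, and linear codes achieve it.*

*Proof.* For uniform $p$ we have $q_A\equiv|\mathbb F|^{-r_A}$. So Theorem 1 gives every rate below $r\ln|\mathbb F|$.

For the converse, fix any code and a cut $A$ with $r_A=r$. By induction on $t$, the histories of the nodes in $A$ after $t$ steps are determined by the vectors $G_{A^c,A}\,x_{A^c}(s)$ for $s\le t$. A destination in $A$ therefore has at most $|\mathbb F|^{nr}$ possible final histories. It decodes correctly with probability at most $|\mathbb F|^{nr}/M$, which tends to $0$ at any rate above $r\ln|\mathbb F|$.

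For linear codes, let the messages be the vectors of $\mathbb F^\ell$, and let the $f_{j,t}$ be independent uniformly random linear maps. Every history is then a linear function of the message. So the code has zero error unless some $w'\ne0$ gives some destination the all-zero history.

Fix $w'\neq0$, and let $A_t$ be the set of nodes whose history after $t$ steps is zero. Given the earlier maps, the nodes in $A_{t-1}$ send $0$ at time $t$, and the others send independent uniform vectors. If $A_{t-1}$ is a cut $A$, it follows that $A_t=A$ with conditional probability $|\mathbb F|^{-r_A}\le|\mathbb F|^{-r}$.

By Step 1 and a union bound over $w'$ and chains, the code fails with probability at most $(n+1)^k|\mathbb F|^{\ell-(n-k)r}$. This is less than $1$ whenever
$$\ell<(n-k)\,r-k\log_{|\mathbb F|}(n+1).\qquad\blacksquare$$
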